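\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\p}{\partial}
\DeclareMathOperator{\WF}{WF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Spacelike singularities from local light ray data]
{On the recovery of spacelike singularities from local light ray data:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inverse problems, light ray transform, wave front set,
Fourier multipliers, cosmic strings}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Lassas, Oksanen, Stefanov and
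Uhlmann that local light ray data determine, up to gauge, the visible
spacelike singularities of a symmetric 2-tensor. With a suitable smooth cutoff,
the normal operator coincides with a Fourier multiplier near the point of
interest, and the theorem reduces to the inversion of a matrix.
\end{abstract}

\maketitle

\section{Introduction}

We revisit the problem of reading off singularities of the spacetime metric,
such as those produced by cosmic strings, from the Cosmic Microwave Background.
Lassas, Oksanen, Stefanov and Uhlmann \cite{LOSU} linearized the redshift of
this radiation at a Friedmann-Lema\^{i}tre-Robertson-Walker metric. They
arrived at the light ray transform $L$ of a symmetric 2-tensor, known only on
the rays that reach a small set of observers. Their main result
\cite[Th.~4.4]{LOSU} says that a normal operator $L^*\chi L$, built from these
data with a cutoff $\chi$, detects a spacelike singularity conormal to an
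observed ray precisely when no change of gauge removes it.

The proof in \cite{LOSU} treats $L$ as a Fourier integral operator. The Bolker
condition fails at lightlike covectors, so these are cut away, the rest of the
composition is shown to be clean, and the clean intersection calculus yields a
pseudodifferential operator, for which a parametrix is then constructed. Wang
\cite{Wang} keeps the lightlike covectors and works with paired Lagrangian
distributions. For scalar functions, local recovery of spacelike singularities
is proved in \cite{Stefanov} and, by the clean intersection calculus, in
\cite[Th.~2.2]{LOSU2}; see also \cite{AS} for other signatures. When all rays
are observed, $L^*L$ is known to be a Fourier multiplier in conformal
coordinates \cite[Lemma~8.1]{LOSU}. The restriction on the observers destroys
the translation invariance behind this fact.

Our observation is that translation invariance comes back, near a given point
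$x$, if we discard more data. Take $\chi(y,v)=\phi(y)\psi(v)$, where $\phi=1$
near the position of one observer and $\psi$ is concentrated very close to the
direction in which that observer sees $x$. The backprojection $L^*$ at a point
uses only the rays through that point, and $\phi=1$ on all rays that pass near
$x$ with direction in the support of $\psi$. Hence
$$
L^*\chi Lf=L^*\psi Lf\quad\text{near $x$, for every $f$},
$$
and $L^*\psi L$ is a Fourier multiplier. The multiplier is singular on the light
cone, but this does no harm since multipliers do not mix frequencies. What
remains is linear algebra. We thus need no Fourier integral operators, no cutoff
at the light cone, no symbol calculus and no parametrix construction. The only
microlocal tool is the textbook Lemma~\ref{lem_mult}, which we prove.

The separate ingredients have a history. Locality of the backprojection is the
basis of local tomography \cite{FRS}, and smooth angular cutoffs, with the
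multipliers that they produce, are familiar from limited angle tomography
\cite{FQ,Katsevich}. The formula in Lemma~\ref{lem_formula} is a version of
those in \cite[Prop.~11.4]{LOSU} and \cite[Sec.~3]{Wang}. We derive it from the
Fourier slice theorem, as is done for full scalar data in \cite{LOSU2}.
Lemma~\ref{lem_conic} is the algebraic content of \cite[Lemma~9.1]{LOSU}. The
trigonometric polynomial in our proof of it appears in \cite{KSV}, where
uniqueness is studied for all rays with directions near a fixed one. Adding a
projection to make the normal operator elliptic is a device taken from
\cite{LOSU}; compare also \cite{SU}.

The plan is as follows. Section 2 fixes the notation and Section 3 states the
theorem. Section 4 reduces it to the Minkowski metric. In Section 5 we choose the
cutoff and compute the multiplier, and in Section 6 we find its null space. The
proof is completed in Section 7. Section 8, which is not needed for the theorem,
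treats more general cutoffs, including those used in \cite{LOSU}.

\section{Notations}

We write $z=(z^0,z')$ and $\zeta=(\zeta_0,\zeta')$ for points and covectors in
$\R^{1+3}$, and reserve $(x,\xi)$ for the covector under study. In coordinates,
$\Sym$ is the space of complex symmetric $4\times4$ matrices, with the Hermitian
product $\langle F,H\rangle=\sum F_{jk}\overline{H_{jk}}$. We set
$F(X,X)=F_{jk}X^jX^k$ and $\zeta\odot w=(\zeta\otimes w+w\otimes\zeta)/2$.
Compactly supported distributions are denoted by $\E'$, and 1-forms by
$\Lambda^1$.

The Fourier transform is $\hat u(\zeta)=\int e^{-iz\cdot\zeta}u(z)\,dz$, and
$b(D)u$ is the distribution with Fourier transform $b\hat u$. The union of the
Sobolev spaces $H^r(\R^4)$ is denoted by $H^{-\infty}$; it contains $\E'$. A
smooth matrix valued function $b(\zeta)$ is a \emph{symbol} if
$|\p^\alpha b|\le C_\alpha(1+|\zeta|)^{r-|\alpha|}$ for some $r$ and all
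$\alpha$.

A function \emph{decays rapidly near} $\xi\ne0$ if, in some open cone containing
$\xi$, it is $O(|\zeta|^{-N})$ at infinity for every $N$. A vector valued
distribution $u$ is \emph{regular at} $(x,\xi)$ if $\widehat{\varphi u}$ decays
rapidly near $\xi$ for some $\varphi\in C_0^\infty$ with $\varphi(x)\neq0$. This
is the definition of $(x,\xi)\notin\WF(u)$.

\begin{lemma}\label{lem_mult}
Let $u\in H^{-\infty}$.
\begin{itemize}
\item[(a)] If $\hat u$ decays rapidly near $\xi$, then so does
$\widehat{\varphi u}$ for every $\varphi\in C_0^\infty$. In particular, $u$ is
regular at $(x,\xi)$.
\item[(b)] If $u$ is regular at $(x,\xi)$ and $b$ is a symbol, then $b(D)u$ is
regular at $(x,\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Gamma$ be a cone of rapid decay, and split
$$
(2\pi)^4\,\widehat{\varphi u}(\eta)
=\Big(\int_\Gamma+\int_{\R^4\setminus\Gamma}\Big)
\hat\varphi(\eta-\zeta)\hat u(\zeta)\,d\zeta.
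$$
The first integral decays rapidly because
$1+|\eta|\le(1+|\eta-\zeta|)(1+|\zeta|)$. So does the second, for $\eta$ in a
narrower cone around $\xi$, because there
$|\eta-\zeta|\ge\epsilon(|\eta|+|\zeta|)$ with some $\epsilon>0$.

(b) By (a), we may take $\varphi=1$ near $x$ in the definition of regularity.
Again by (a), $b(D)(\varphi u)$ is regular at $(x,\xi)$. Let $\check b$ be the
inverse Fourier transform of $b$. For each $\nu$, the function
$\p^\alpha(\zeta^\nu b)$ is integrable when $|\alpha|$ is large, and then
$z^\alpha\p^\nu\check b$ is bounded and continuous. Thus $\check b$ is the sum of
a Schwartz function and a distribution supported in an arbitrarily small ball
around the origin. As $(1-\varphi)u$ vanishes near $x$, its convolution with
$\check b$ is smooth near $x$.
\end{proof}

\section{Statement of the result}

Let $a>0$ be smooth on $(0,\infty)$, and consider
\begin{equation}\label{metric}
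g=-dt^2+a(t)^2dy^2\quad\text{on }M=(0,\infty)\times\R^3.
\end{equation}
Fix $t_1>0$ and put $a_1=a(t_1)$ and $M_1=(0,t_1)\times\R^3$. For
$(y,v)\in\R^3\times S^2$, let $\gamma_{y,v}$ be the maximal null geodesic that
starts at $(t_1,y)$ with velocity $-(1,v/a_1)$. The light ray transform of a
symmetric 2-tensor $f$ is
$$
L_{t_1}f(y,v)=\int f(\dot\gamma_{y,v}(\tau),\dot\gamma_{y,v}(\tau))\,d\tau .
$$
We will see below that it extends to $\E'(M;\Sym)$. The adjoint $L_{t_1}^*$ is
taken with respect to the Euclidean measure $dy\,dv$ on $\R^3\times S^2$. The
choice of a smooth density and of a nondegenerate pairing of tensors on $M$ is
immaterial: it changes $L_{t_1}^*$ by a smooth invertible matrix factor on the
left, and this does not affect wave front sets. The gauge tensors are
$$
\NN=\{cg+d^s\omega;\ c\in\E'(M_1),\ \omega\in\E'(M_1;\Lambda^1)\},
$$
where $(d^s\omega)_{jk}=(\nabla_j\omega_k+\nabla_k\omega_j)/2$.

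\begin{theorem}[{\cite[Th.~4.4]{LOSU}}]\label{th_main}
Let $\UU_1\subset\R^3$ be open and let $(x,\xi)\in T^*M_1$ be spacelike. Assume
that some null geodesic $\gamma$ of the metric \eqref{metric} satisfies
\begin{equation}\label{visible}
\gamma(\tau_1)=x,\quad\xi(\dot\gamma(\tau_1))=0,\quad
\gamma(\tau_2)\in\{t_1\}\times\UU_1
\end{equation}
for some $\tau_1,\tau_2\in\R$. Then one can find
$\chi\in C_0^\infty(\UU_1\times S^2)$ so that, for every $f\in\E'(M;\Sym)$, each
of the following statements implies the other:
\begin{itemize}
\item[(i)] $(x,\xi)\in\WF(L_{t_1}^*\chi L_{t_1}f)$,
\item[(ii)] $(x,\xi)\in\WF(f+h)$ for every $h\in\NN$.
\end{itemize}
\end{theorem}

In \cite{LOSU} the cutoff is only required to be a symbol in
$S^0(T^*(\R^3\times S^2))$ with support in $T^*(\UU_1\times S^2)$. A function in
$C_0^\infty(\UU_1\times S^2)$ is such a symbol, so the above formulation contains
the original one.

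\section{Conformal reduction}

As in \cite{LOSU}, we use the conformal time $s=\int_{t_1}^t a(r)^{-1}dr$. Then
$M=I\times\R^3$ for an open interval $I$ containing $0$, and $g=a^2g_0$ with
$g_0=-ds^2+dy^2$. From now on $\theta$ stands for $(1,v)$, $v\in S^2$.

Spatial translations are isometries, so the momentum $a^2\dot y$ is constant
along $\gamma_{y,v}$, and it equals $-a_1v$. As $\gamma_{y,v}$ is null and past
pointing, we get $\dot\gamma_{y,v}=-a_1a^{-2}\theta$ in the coordinates $(s,y)$.
Hence $\gamma_{y,v}$ traces out the line $(s,y+sv)$, $s\in I$, with
$|d\tau|=a_1^{-1}a^2|ds|$. Therefore $L_{t_1}f=a_1L(a^{-2}f)$, where
$$
Lf(y,v)=\int_\R f(s,y+sv)(\theta,\theta)\,ds .
$$
The curve in \eqref{visible} runs along one of these lines. Thus $|\xi_0|<|\xi'|$,
and there is $v_0\in S^2$ with
\begin{equation}\label{visible0}
\xi_0+\xi'\cdot v_0=0,\qquad y_0:=x'-x^0v_0\in\UU_1 .
\end{equation}

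For any metric, $d^s\omega$ is half the Lie derivative of the metric along the
vector field $Y$ dual to $\omega$. By the Leibniz rule,
$$
a^{-2}\big(cg+\tfrac12\mathcal L_Yg\big)
=(c+Y\log a)\,g_0+\tfrac12\mathcal L_Yg_0 .
$$
So multiplication by $a^{-2}$, which preserves wave front sets, maps $\NN$ onto
the corresponding space for $g_0$. It is therefore enough to prove
Theorem~\ref{th_main} for $L$ and $f\in\E'(\R^4;\Sym)$, assuming
\eqref{visible0}. In what follows $d^s$ and $\NN$ refer to $g_0$.

\section{Backprojection of local data}

The substitution $z=(s,y+sv)$ shows that
\begin{equation}\label{adjoint}
L^*u(z)=\int_{S^2}u(z'-z^0v,v)\,\theta\otimes\theta\,dv .
\end{equation}
The maps $L:C_0^\infty\to C_0^\infty$ and $L^*:C^\infty\to C^\infty$ are
continuous. By duality, so are $L^*:\D'\to\D'$ and $L:\E'\to\E'$.

For spacelike $\zeta$, the directions $v\in S^2$ with $\zeta\cdot\theta=0$ form
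a circle $S^1_\zeta$. We parametrize it by an angle $\beta\in[0,2\pi)$,
\begin{equation}\label{circle}
v=-\frac{\zeta_0\zeta'}{|\zeta'|^2}
+\Big(1-\frac{\zeta_0^2}{|\zeta'|^2}\Big)^{1/2}(e_1\cos\beta+e_2\sin\beta),
\end{equation}
where $e_1,e_2$ is an orthonormal basis of the plane perpendicular to $\zeta'$.
Given $\chi\in C_0^\infty(\R^3\times S^2)$, define a linear map $m_z(\zeta)$ on
$\Sym$ by
\begin{equation}\label{def_m}
m_z(\zeta)F=\frac{2\pi}{|\zeta'|}\int_{S^1_\zeta}
\chi(z'-z^0v,v)\,F(\theta,\theta)\,\theta\otimes\theta\,d\beta
\end{equation}
for spacelike $\zeta$, and by $m_z(\zeta)=0$ otherwise. It is homogeneous of
degree $-1$ in $\zeta$ and bounded by $C|\zeta|^{-1}$. It is smooth in
$(z,\zeta)$ for spacelike $\zeta$, since locally $e_1$ and $e_2$ can be chosen
to depend smoothly on $\zeta'$.

\begin{lemma}\label{lem_formula}
For $f\in C_0^\infty(\R^4;\Sym)$,
$$
L^*\chi Lf(z)=(2\pi)^{-4}\int_{\R^4}e^{iz\cdot\zeta}\,m_z(\zeta)\hat f(\zeta)
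\,d\zeta .
$$
\end{lemma}

\begin{proof}
The substitution $z=(s,y+sv)$ gives the Fourier slice identity
\begin{equation}\label{slice}
\int_{\R^3}e^{-iy\cdot\zeta'}Lf(y,v)\,dy=\hat f(\zeta)(\theta,\theta),
\qquad\zeta=(-v\cdot\zeta',\zeta').
\end{equation}
For this $\zeta$ we have $(z'-z^0v)\cdot\zeta'=z\cdot\zeta$, so by Fourier
inversion
$$
Lf(z'-z^0v,v)=(2\pi)^{-3}\int_{\R^3}e^{iz\cdot\zeta}
\hat f(\zeta)(\theta,\theta)\,d\zeta' .
$$
Insert this in \eqref{adjoint} with $u=\chi Lf$. The resulting integral converges
absolutely, and we integrate in $v$ first. For fixed $\zeta'\ne0$, formula
\eqref{circle} defines cylindrical coordinates $(\zeta_0,\beta)$ on $S^2$, with
$|\zeta_0|<|\zeta'|$ and $dv=|\zeta'|^{-1}d\zeta_0\,d\beta$. The claim follows.
\end{proof}

The next lemma is the step that replaces the theory of Fourier integral
operators. Note that $m_x(D)$ maps $\E'$ to $H^{-\infty}$, because $|\zeta|^{-1}$
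is locally square integrable in $\R^4$.

\begin{lemma}\label{lem_cutoff}
There are a non-negative $\chi\in C_0^\infty(\UU_1\times S^2)$ with
$\chi(y_0,v_0)>0$ and a neighborhood $\Omega$ of $x$ such that
$$
L^*\chi Lf=m_x(D)f\quad\text{in $\Omega$, for all }f\in\E'(\R^4;\Sym).
$$
\end{lemma}

\begin{proof}
Take a non-negative $\phi\in C_0^\infty(\UU_1)$ with $\phi=1$ near $y_0$. By
\eqref{visible0} and continuity, there are neighborhoods $\Omega$ of $x$ and $V$
of $v_0$ such that $\phi(z'-z^0v)=1$ on $\Omega\times V$. Take a non-negative
$\psi\in C_0^\infty(V)$ with $\psi(v_0)>0$, and set $\chi(y,v)=\phi(y)\psi(v)$.
Then
$$
\chi(z'-z^0v,v)=\psi(v),\qquad z\in\Omega,\ v\in S^2 .
$$
Thus $m_z=m_x$ for $z\in\Omega$, and Lemma~\ref{lem_formula} gives the claim for
smooth $f$. For general $f$, apply it to mollifications $f_\epsilon$. We have
$f_\epsilon\to f$ in $\E'$, and $m_x\hat f_\epsilon\to m_x\hat f$ as tempered
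distributions by dominated convergence.
\end{proof}

\section{The null space of the multiplier}

The Fourier transform of $cg_0+d^s\omega$ is $G(\hat c,\hat\omega)$, where
$$
G(\zeta):\C\times\C^4\to\Sym,\qquad G(\zeta)(c,w)=cg_0+i\,\zeta\odot w .
$$
If $F$ is in the range of $G(\zeta)$ and $v\in S^1_\zeta$, then
$F(\theta,\theta)=0$, since $g_0(\theta,\theta)=\zeta\cdot\theta=0$. Hence
\begin{equation}\label{mG}
m_z(\zeta)G(\zeta)=0\quad\text{for all $z$ and $\zeta$}.
\end{equation}
For the converse, an arc of the circle is enough.

\begin{lemma}\label{lem_conic}
If $F\in\Sym$ and $F(\theta,\theta)=0$ for infinitely many $v\in S^1_\xi$, then
$F$ is in the range of $G(\xi)$.
\end{lemma}

\begin{proof}
As $\xi$ is spacelike, $g_0$ has signature $(-,+,+)$ on the hyperplane
$\{X;\ \xi\cdot X=0\}$. Let $X_0,X_1,X_2$ be a $g_0$-orthonormal basis of it, with
$X_0$ timelike, and put $A_{jk}=F(X_j,X_k)$. Each null vector of the hyperplane
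is a multiple of $X_0+X_1\cos\alpha+X_2\sin\alpha$ for some $\alpha\in[0,2\pi)$,
and on this vector the quadratic form $F$ takes the value
\begin{multline*}
A_{00}+\tfrac12(A_{11}+A_{22})+2A_{01}\cos\alpha+2A_{02}\sin\alpha\\
+\tfrac12(A_{11}-A_{22})\cos2\alpha+A_{12}\sin2\alpha .
\end{multline*}
Different $v$ give non-proportional $\theta$. So this trigonometric polynomial
has infinitely many zeros in $[0,2\pi)$, and its coefficients vanish. This says
that $F=cg_0$ on the hyperplane, with $c=A_{11}$. The quadratic form $F-cg_0$ is
therefore divisible by $\xi\cdot X$, that is, $F-cg_0=i\,\xi\odot w$ for some
$w\in\C^4$.
\end{proof}

For $\zeta\ne0$ the map $G(\zeta)$ is injective. Indeed, $g_0$ has rank four,
while $\zeta\odot w$ has rank at most two and vanishes only for $w=0$. Hence
$$
G^+=(G^*G)^{-1}G^*\quad\text{and}\quad\Pi=GG^+
$$
are smooth for $\zeta\ne0$, and $\Pi$ is the orthogonal projection onto the range
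of $G$. The entries of $G^+$ are homogeneous of degree $0$ or $-1$, and those of
$\Pi$ of degree $0$. We define $E_z=m_z+|\zeta|^{-1}\Pi$. By \eqref{mG},
\begin{equation}\label{factor}
m_z=E_z(1-\Pi).
\end{equation}

\begin{corollary}\label{cor_invertible}
If $\chi\ge0$ and $\chi(y_0,v_0)>0$, then $E_x(\xi)$ is invertible.
\end{corollary}

\begin{proof}
If $E_x(\xi)F=0$, then
$$
0=\langle E_x(\xi)F,F\rangle
=\frac{2\pi}{|\xi'|}\int_{S^1_\xi}\chi(x'-x^0v,v)\,|F(\theta,\theta)|^2d\beta
+\frac{|\Pi(\xi)F|^2}{|\xi|},
$$
so both terms vanish. By \eqref{visible0} the weight is positive on an arc of
$S^1_\xi$ around $v_0$. Lemma~\ref{lem_conic} now gives $F=\Pi(\xi)F=0$.
\end{proof}

\section{Microlocal inversion of the normal operator}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\chi$ be as in Lemma~\ref{lem_cutoff}, and let ``regular'' mean regular at
$(x,\xi)$. By that lemma, we have to show that $m_x(D)f$ is regular if and only
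if $f+h$ is regular for some $h\in\NN$.

The spacelike $\zeta$ for which $E_x(\zeta)$ is invertible form an open cone,
and it contains $\xi$ by Corollary~\ref{cor_invertible}. Choose a scalar function
$q\in C^\infty(\R^4)$ that is supported in this cone, is homogeneous of degree
zero for large $|\zeta|$, and equals $1$ for large $\zeta$ in a smaller open cone
around $\xi$. By homogeneity, $qm_x$, $qE_x^{-1}$ and $qG^+$ are symbols. By
Lemma~\ref{lem_mult}(a),
\begin{equation}\label{q}
u-q(D)u\quad\text{is regular for every }u\in H^{-\infty}.
\end{equation}

Suppose that $f+h$ is regular, with $h\in\NN$. By \eqref{mG} we have
$m_x\hat h=0$, and so
$$
q(D)m_x(D)f=(qm_x)(D)(f+h).
$$
The right-hand side is regular by Lemma~\ref{lem_mult}(b). Then $m_x(D)f$ is
regular by \eqref{q}.

Suppose, conversely, that $m_x(D)f$ is regular. Define $c,\omega\in H^{-\infty}$
by $(\hat c,\hat\omega)=qG^+\hat f$, so that $cg_0+d^s\omega=(q\Pi)(D)f$. Take
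$\rho\in C_0^\infty(M_1)$ with $\rho=1$ near $x$, and set
$$
h=-\rho c\,g_0-d^s(\rho\omega)\in\NN .
$$
Then, near $x$,
\begin{equation}\label{split}
f+h=(f-q(D)f)+(q(1-\Pi))(D)f .
\end{equation}
The first term on the right is regular by \eqref{q}. By \eqref{factor} the second
one equals $(qE_x^{-1})(D)\,m_x(D)f$, which is regular by
Lemma~\ref{lem_mult}(b). Thus $f+h$ is regular.
\end{proof}

If $f$ is real, then $h$ can be taken real. Indeed, $E_x$ is even in $\zeta$, so
$q$ can be chosen real and even, and $G^+(-\zeta)=\overline{G^+(\zeta)}$.

\section{Other cutoffs}

The cutoff in \cite{LOSU} is the product of a function of $y$ and an operator of
the form
$$
K=\kappa(v\cdot D_y/|D_y|),\qquad\kappa\in C_0^\infty(-1,1)\text{ even},
$$
and the corresponding normal operator is shown there to be pseudodifferential.
For completeness we explain how this, too, follows from Lemma~\ref{lem_formula}.
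Here, and only here, we use microlocal elliptic regularity: if $B$ is a square
matrix of classical pseudodifferential operators whose principal symbol is
invertible at $(x,\xi)$, then $Bu$ is regular at $(x,\xi)$ if and only if $u$ is,
see \cite[Sec.~18.1]{Hormander}.

\begin{proposition}
Let $\chi\in C_0^\infty(\R^3\times S^2)$. Then $L^*\chi KL$ is a
pseudodifferential operator of order $-1$ with the full symbol
$\kappa(\zeta_0/|\zeta'|)\,m_z(\zeta)$. If $\chi\ge0$ and $\chi(y_0,v_0)>0$, then
the equivalence in Theorem~\ref{th_main} holds for the cutoff $\chi$. It then
holds also for $\chi K$, provided that $\kappa=1$ near $\xi_0/|\xi'|$.
\end{proposition}

\begin{proof}
The operator $K$ multiplies \eqref{slice} by $\kappa(\zeta_0/|\zeta'|)$. Hence the
proof of Lemma~\ref{lem_formula} shows that the normal operator is $p(z,D)$, where
$p=\kappa(\zeta_0/|\zeta'|)\,m_z$ for the cutoff $\chi K$, and $p=m_z$ for the
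cutoff $\chi$. In the first case $p$ is smooth for $\zeta\neq0$ and homogeneous of
degree $-1$. Bounded frequencies contribute a smooth kernel, and the first claim
follows.

In both cases, for $\varphi\in C_0^\infty(\R^4)$, the Fourier transform of
$\varphi\,p(z,D)f$ at $\eta$ is the integral of $\hat f(\zeta)$ against a kernel
bounded by $C_N|\zeta|^{-1}(1+|\eta-\zeta|)^{-N}$ for every $N$. So the
representation of the normal operator extends to $f\in\E'$ by mollification.
Choose $q$ as in Section~\ref{sec_proof}, with support so narrow that $p=m_z$ on
it. The same bound holds for $(1-q^2)p$, and the proof of Lemma~\ref{lem_mult}(a)
shows that $((1-q^2)p)(z,D)f$ is regular. By \eqref{factor},
$$
(q^2p)(z,D)f=Bf^\sharp,\qquad f^\sharp=(q(1-\Pi))(D)f,
$$
where $B$ has the symbol $qE_z$. By Corollary~\ref{cor_invertible} and elliptic
regularity, (i) fails exactly when $f^\sharp$ is regular. If $f^\sharp$ is
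regular, then (ii) fails by \eqref{split}. If $f+h$ is regular for some
$h\in\NN$, then so is $f^\sharp=(f+h)^\sharp$ by Lemma~\ref{lem_mult}(b).
\end{proof}

\end{document}
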